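\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eone}{\mathbf e_1}
\newcommand{\pres}{\mathsf p}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
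\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{A short construction of Euler flows with prescribed\\ energy and generalized helicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giri, Kwon, and Novack proved that the kinetic energy and a generalized helicity can be prescribed freely for weak solutions of the 3D Euler equations in $C_t(H^\beta\cap L^{1/(1-2\beta)})$, $\beta<1/2$. We give an elementary, self-contained proof. It produces a single solution which lies in $C_tW^{s,p}$ whenever $1\le p<\infty$ and $0\le s<1/p$. The iteration is two-dimensional and uses only piecewise constant fields. The helicity is carried by one flat vortex sheet and is fixed before the iteration begins.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For vector fields $u_1,u_2$ on $\T^3=\R^3/\Z^3$, with $u_1$ smooth and $u_2\in L^2$, write
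\[
H(u_1,u_2):=\int_{\T^3}\curl u_1\cdot u_2\,dx=\langle u_1,\curl u_2\rangle .
\]
The \emph{helicity} of a smooth field $u$ is $H(u,u)$. Like the kinetic energy, it is constant along smooth solutions of the incompressible Euler equations
\begin{equation}\label{eq:euler}
\pa_tu+\dv(u\otimes u)+\nabla\pres=0,\qquad \dv u=0,
\end{equation}
a fact which goes back to Moreau \cite{Moreau} and Moffatt \cite{Moffatt}. This paper concerns the failure of both conservation laws for weak, that is distributional, solutions.

\subsection{Motivation and background}
Scheffer \cite{Scheffer} and Shnirelman \cite{Shnirelman} found the first weak solutions with non-constant energy. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS13} later led to such solutions with any H\"older exponent below $1/3$, by work of Isett \cite{Isett} in three dimensions and of Giri and Radu \cite{GR} in two. Buckmaster, Masmoudi, Novack, and Vicol \cite{BMNV} reached the class $C_tH^\beta$ for every $\beta<1/2$, and Novack and Vicol \cite{NV} reached $C_t(H^\beta\cap L^{1/(1-2\beta)})$.

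These classes fall just short of $H^{1/2}$, where the helicity is defined by duality. Giri, Kwon, and Novack \cite{GKN} introduced a notion of helicity that can exist below $H^{1/2}$, and showed that it can follow any smooth profile in time. Their proof inserts helical pipe flows into the intermittent Nash iteration of \cite{BMNV,NV,GKNwavelet} and corrects the helicity at every stage. It draws on the cutoff functions, pipe placement lemmas, and inverse divergence operators developed for that iteration. We know of no other proof. The one given here uses none of these tools and quotes no convex integration theorem.

\subsection{Generalized helicity and main result}
The following notion is the one from \cite{GKN}.

\begin{definition}[\bf Generalized helicity]\label{def:hel}
A field $u\in L^2(\T^3;\R^3)$ has generalized helicity $H(u)\in\R$ if both statements below are true.
\begin{enumerate}[(i)]
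\item For every Schwartz function $\varphi$ on $\R^3$ with integral $1$, we have $H(\varphi_\epsilon*u,u)\to H(u)$ as $\epsilon\to0$, where $\varphi_\epsilon=\epsilon^{-3}\varphi(\cdot/\epsilon)$.
\item Let $\chi\in C_c^\infty(\R^3;[0,1])$ be any function, radial or not, equal to $1$ near the origin. Let $\bp_0$ be the Fourier multiplier with symbol $\chi(k)$, and let $\bp_m$, $m\ge1$, have symbol $\chi(2^{-m}k)-\chi(2^{1-m}k)$. Then $\sum_{m,m'\ge0}|H(\bp_mu,\bp_{m'}u)|<\infty$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $T>0$, and let $e:[0,T]\to(0,\infty)$ and $h:[0,T]\to\R$ be smooth. There is a weak solution $u$ of \eqref{eq:euler} such that
\begin{equation}\label{eq:reg}
u\in C([0,T];W^{s,p}(\T^3))\qquad\text{for all }1\le p<\infty\text{ and }0\le s<1/p,
\end{equation}
and such that, for every $t\in[0,T]$, the field $u(t)$ has a generalized helicity and
\[
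\tfrac12\|u(t)\|_{L^2}^2=e(t),\qquad H(u(t))=h(t).
\]
In particular, $u\in C([0,T];H^\beta\cap L^{1/(1-2\beta)})$ for every $0<\beta<1/2$.
\end{theorem}

\begin{remark}[\bf Comparison with earlier results]
Theorem \ref{thm:main} contains the main theorem of \cite{GKN}, in which the solution depends on $\beta$. Spatial translates of $u$ give infinitely many solutions. The range in \eqref{eq:reg} is essentially optimal, since energy is conserved in $C_tW^{s,3}$ for $s>1/3$ \cite{CCFS}. Our solution has a jump across a plane, so it says nothing about helicity conservation in $C_tH^{1/2}$.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{A constant stress is cancelled exactly}
In two dimensions, every constant Reynolds stress equals $a\otimes a$ up to a pressure. A shear flow with values $\pm a$, carried along by a constant background velocity, removes this stress with no error at all. So if an approximate solution is constant on a space-time cell, we may fill the cell with a shear of width $\ell$. An error survives only in a layer of thickness about $\ell$ along the walls of the cell.

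\subsubsection{A cutoff which stays piecewise constant}
To repeat this step, the fields in the layer must again be piecewise constant. We therefore write the shear as a lattice sum of compactly supported, piecewise constant blocks, and keep the blocks that fit in the cell. The walls of the new cells exceed the old ones in area by a factor \emph{independent of $\ell$}, and the amplitude grows by an absolute factor. With $\ell\approx2^{-q^3}$ at stage $q$, the increment has size $2^{O(q^2)}$ in $BV\cap L^\infty$ and lives on a set of measure $2^{-q^3+O(q^2)}$. Interpolation gives \eqref{eq:reg}. No wall lies in a plane $t=\text{const}$, which makes these bounds uniform in time.

\subsubsection{Helicity on a vortex sheet}
We take $u=(v_1,v_2,\theta)$ independent of $x_3$. The planar flow $v$ lives above the line $x_2=0$, and the steady vertical jet $\theta$ lives just below it. The helicity turns out to be $-\int v_1(t,x_1,0^+)\,\theta(x_1,0^-)\,dx_1$. We arrange that the trace of $v_1$ is a multiple of the indicator function of an expanding interval. The trace of $\theta$ is arbitrary, and we choose it to be a rescaled copy of $h'$.

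\subsubsection{Sources}
The linear relaxation \eqref{eq:relaxed} and the localization of plane waves by potentials come from \cite{DLS09}, and the use of a shrinking energy gap comes from \cite{DLS13}. The second-order potential \eqref{eq:WZ} is the planar case of one used by Demmel and Wiedemann \cite[Lemma 4]{DW}. The closest precedent for our regularity argument is the work of R\"uland, Zillinger, and Zwicknagl \cite{RZZ} in elasticity, where $L^1$ decay is interpolated against $BV$ growth in a piecewise affine scheme. Our block is made from a box spline, whose differentiation and summation rules are classical \cite{BHR}. Flows independent of $x_3$ are also classical; see Bardos and Titi \cite{BT} for rough examples with vortex sheets. Everything that we need from these sources is proved below.

\section{Inductive assumptions}

\subsection{General notations}
Points of $\R\times\T^2$ are written $z=(t,x)$. We use coordinates in the closure of $Q=(-\frac12,\frac12)^2$, and identify sets and functions with their periodic lifts. Matrices carry the operator norm, and $\|f\|_p:=\sup_{t\in\R}\|f(t)\|_{L^p}$. For a space-time set $\Gamma$, let $\Gamma(t)$ be its slice at time $t$, and let $\Gamma^r$ be its closed Euclidean $r$-neighborhood in space-time. We measure the size of a closed set $\Gamma\subset\R\times\T^2$ by
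\[
\cN(\Gamma):=\sup_{t\in\R,\ r>0}\frac{|\Gamma^r(t)|}{r}.
\]
This quantity is subadditive. If it is finite, every slice of $\Gamma$ has area zero.

A \emph{step function} is a bounded function which is locally constant off some closed set with finite $\cN$. If two step functions agree almost everywhere in an open set, then they agree almost everywhere on each slice of that set. Identities between step functions, including local constancy, are meant in this sense.

\begin{lemma}[\bf Translations]\label{lem:trans}
If $f$ is bounded and locally constant off $\Gamma$, then
\[
\|f(\cdot+z)-f\|_1\le2\|f\|_\infty\,\cN(\Gamma)\,|z|\qquad\text{for all }z\in\R^3 .
\]
In particular, step functions are Lipschitz in time with values in $L^1$.
\end{lemma}

\begin{proof}
If $z'\notin\Gamma^{|z|}$, the segment from $z'$ to $z'+z$ misses $\Gamma$, so $f(z'+z)=f(z')$.
\end{proof}

\subsection{Relaxed equations}
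We consider planar vector fields $v$ and symmetric $2\times2$ matrix fields $S$ which solve, in distributions, the linear system
\begin{equation}\label{eq:relaxed}
\pa_tv+\dv S=0,\qquad\dv v=0 .
\end{equation}
The Reynolds stress is $R=S-v\otimes v$. We measure it by the gap between its eigenvalues,
\[
\rho=\rho(v,S):=\big((R_{11}-R_{22})^2+4R_{12}^2\big)^{1/2}.
\]
By the spectral theorem, at each point there are $\pres\in\R$ and $a\in\R^2$ with
\begin{equation}\label{eq:rankone}
R=\pres\,\Id+a\otimes a,\qquad|a|^2=\rho .
\end{equation}
Thus $v$ solves the planar Euler equations if $\rho=0$. The energy of the pair $(v,S)$ is
\[
\cE(v,S)(t):=\frac12\int_{\T^2}\big(|v|^2+\rho\big)(t,x)\,dx .
\]

\begin{definition}[\bf Cellular subsolutions]\label{def:cell}
Let $A\ge2$, $N\ge1$, and $L>0$. A triple $(v,S,\Gamma)$ is a \emph{cellular subsolution with bounds $(A,N,L)$} if:
\begin{enumerate}[(i)]
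\item $v$ and $S$ are step functions solving \eqref{eq:relaxed} on $\R\times\T^2$, with $|v|\le A$ and $|S|\le A^2$;
\item $\Gamma$ is closed, contains $\R\times\pa Q$, and satisfies $\cN(\Gamma)\le N$;
\item every point off $\Gamma$ has a neighborhood on which either $\rho=0$ or $(v,S)$ is constant;
\item the \emph{error set} $\Omega:=\{z\notin\Gamma:\rho>0\text{ near }z\}$ is contained in $\Gamma^L$.
\end{enumerate}
\end{definition}

By (iii), $\rho$ is constant on each connected component of the complement of $\Gamma$. The components with $\rho>0$ are called \emph{error cells}. They are open subsets of $\R\times Q$, their union is $\Omega$, and $(v,S)$ is constant on each of them. We also have
\begin{equation}\label{eq:basic}
\rho\le4A^2,\qquad|\Omega(t)|\le NL .
\end{equation}
Note that $\Gamma$ need not contain the jumps of $v$ in regions where $\rho=0$.

\subsection{Parameters and inductive bounds}
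Let $C_0\ge1$ be the absolute constant of Proposition \ref{prop:step}. Given $A_0\ge2$, $N_0\ge1$, and $0<\delta_0\le\frac1{32}$, put $L_0=1$ and
\begin{gather*}
A_{q+1}=C_0A_q,\qquad N_{q+1}=7C_0A_q^4N_q,\qquad\delta_q=2^{-q^3}\delta_0,\\
L_{q+1}=2\delta_q,\qquad\ell_q=\frac{\delta_q}{4C_0A_q^3N_q},\qquad y_q=\frac12-2^{-q-3}.
\end{gather*}
Then $y_q+2\delta_q\le y_{q+1}$ and $\ell_q\le L_q$. As $q\to\infty$,
\begin{equation}\label{eq:growth}
A_q,\ N_q\le2^{O(q^2)},\qquad\delta_q,\ L_q,\ \ell_q=2^{-q^3+O(q^2)}.
\end{equation}
Fix a function $E:\R\to\R$. The assumptions at level $q$ are:
\begin{enumerate}
\item[(H1)] $(v_q,S_q,\Gamma_q)$ is a cellular subsolution with bounds $(A_q,N_q,L_q)$, whose error set we call $\Omega_q$;
\item[(H2)] $(v_q,S_q)$ vanishes outside $\{0\le x_2\le y_q\}$;
\item[(H3)] $\cE(v_q,S_q)=E-\delta_q$ at all times.
\end{enumerate}

\subsection{Iterative proposition and proof of main theorem}
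Let $U_q=\{y_q<x_2<y_q+2\delta_q\}$.

\begin{proposition}[\bf Iterative proposition]\label{prop:main}
If {\rm(H1)--(H3)} hold at level $q$, there is a triple satisfying them at level $q+1$ with the following properties. The pairs $(v_{q+1},S_{q+1})$ and $(v_q,S_q)$ agree outside $\Omega_q\cup U_q$, we have $\Omega_{q+1}\subset\Omega_q\cup U_q$, and $w_{q+1}=v_{q+1}-v_q$ obeys
\begin{equation}\label{eq:wq}
\|w_{q+1}(\cdot+z)-w_{q+1}\|_1\le C_0A_q^2N_qL_q\ell_q^{-1}|z|\qquad\text{for all }z\in\R^3.
\end{equation}
\end{proposition}

The proposition is proved in subsection \ref{ss:energy}. To deduce the theorem we also use the explicit block of Proposition \ref{prop:spline} and Lemmas \ref{lem:energy} and \ref{lem:hel}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The symmetry $u\mapsto\lambda u(\lambda t,x)$ multiplies both energy and helicity by $\lambda^2$. Since $T$ and $h$ are arbitrary, we may therefore assume $e\le\frac18$. Extend $e$ by constants to a Lipschitz function on $\R$, and let $e_*=\min e>0$. Extend $h$ to a smooth function with compact support in $(-1,T+1)$.

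\medskip\noindent\texttt{Step 0: The initial subsolution and the jet.}
Let $B$ and $F$ be as in Proposition \ref{prop:spline}, and $W,Z$ as in \eqref{eq:WZ}. Put $\tau=T+2$. For small $\mu>0$, define on $\R\times Q$
\[
X(t,x)=\Big(\frac{t+1}\tau,\frac x{\mu\tau}\Big),\qquad
\bar v=\mu\,W\circ X,\qquad
\bar S=\mu^2\left[Z+\begin{pmatrix}\pa_2^2B&-\pa_1\pa_2B\\-\pa_1\pa_2B&\pa_1^2B\end{pmatrix}\right]\circ X .
\]
The matrix added to $Z$ is divergence free, so $(\bar v,\bar S)$ solves \eqref{eq:relaxed}. Fix $\mu\le1/(4\tau)$ so small that this pair is supported in $\{|x_1|\le\frac14,\ 0\le x_2\le\frac14\}$ and $\cE(\bar v,\bar S)\le e_*/4$.

The pair is locally constant off $\bar\Gamma=X^{-1}(F)\cup(\R\times\pa Q)$, and $\cN(\bar\Gamma)<\infty$ by \eqref{eq:F}. Hence $(\bar v,\bar S,\bar\Gamma)$ is a cellular subsolution with bounds $(A_0,\bar N,1)$ for some $A_0$ and $\bar N$. Its energy is Lipschitz in time by Lemma \ref{lem:trans}. On the open set $X^{-1}(V)$, Proposition \ref{prop:spline}(3) gives
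\begin{equation}\label{eq:exact}
\bar v=\mu\,(\one_{D\times\R}\circ X)\,\eone,\qquad\bar S=\bar v\otimes\bar v .
\end{equation}
So the error set $\bar\Omega$ does not meet $X^{-1}(V)$.

Next define
\[
g(x_1)=-\mu^{-2}h'(x_1/\mu-1),\qquad\theta(x)=g(x_1)\one_{(-\eta,0)}(x_2).
\]
The function $g$ is supported in $(0,\mu\tau)$, so it is smooth on $\T$. Choose $0<\eta<\frac14$ so small that $\frac12\|\theta\|_{L^2}^2\le e_*/4$, and set
\[
E=e-\tfrac12\|\theta\|_{L^2}^2,\qquad\delta_0=e_*/4 .
\]
The function $\gamma=E-\delta_0-\cE(\bar v,\bar S)$ is Lipschitz, with values in $[e_*/4,\frac18]$. Applying Lemma \ref{lem:energy} with $y=\frac14$, we obtain a triple satisfying (H1)--(H3) at level $0$ for some $N_0$. It has $v_0=\bar v$ and $\Omega_0\subset\bar\Omega\cup\{x_2>\frac14\}$.

\medskip\noindent\texttt{Step 1: The limit and its energy.}
Iterate Proposition \ref{prop:main}. By \eqref{eq:basic} and \eqref{eq:growth}, for $1\le p<\infty$,
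\begin{equation}\label{eq:Lp}
\|w_{q+1}\|_p+\|S_{q+1}-S_q\|_p\le4A_{q+1}^2(N_qL_q+2\delta_q)^{1/p}\le2^{-q^3/p+O(q^2)}.
\end{equation}
Step functions are continuous in time with values in $L^p$. Thus $(v_q,S_q)$ converges in $C_b(\R;L^p)$, for every finite $p$, to a solution $(v,S)$ of \eqref{eq:relaxed}. Moreover $\|\rho(v_q,S_q)\|_1\le4A_q^2N_qL_q\to0$. It follows that $\rho(v,S)=0$, so $v$ is a weak solution of the planar Euler equations. By (H3), $\frac12\|v(t)\|_{L^2}^2=E(t)$ for all $t$.

By (H2), $v=0$ for $-\frac12<x_2<0$. Hence $\theta v=0$, and $\pa_t\theta+\dv(\theta v)=0$. The field
\[
u(t,x_1,x_2,x_3):=\big(v(t,x_1,x_2),\,\theta(x_1,x_2)\big)
\]
therefore solves \eqref{eq:euler}, with the same pressure as $v$. Its kinetic energy is $e(t)$.

\medskip\noindent\texttt{Step 2: Regularity.}
Let $0<s<1$. A weighted geometric mean of \eqref{eq:wq} and the case $p=1$ of \eqref{eq:Lp} gives
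\[
\|w_{q+1}(\cdot+z)-w_{q+1}\|_1\le2^{-(1-s)q^3+O(q^2)}|z|^s,
\]
which is summable in $q$. Since $v_0$ is a step function and $\theta\in BV$, we get $\|u(\cdot+z)-u\|_1\le C_s|z|^s$ for $|z|\le1$. Also, $u$ is bounded in every Lebesgue space with finite exponent. H\"older's inequality then yields
\[
\|u(\cdot+z)-u\|_p\le C_{s',p}|z|^{s'}\qquad\text{for }|z|\le1,\quad1\le p<\infty,\quad0<s'<1/p .
\]
For $0<s<s'$, apply dominated convergence to the Gagliardo integral
\[
\int_{|\xi|\le1}\|f(\cdot+\xi)-f\|_{L^p}^p\,|\xi|^{-3-sp}\,d\xi,\qquad f=u(t')-u(t),\quad t'\to t .
\]
This upgrades continuity in $L^p$ to continuity in $W^{s,p}$, and proves \eqref{eq:reg}.

\medskip\noindent\texttt{Step 3: Helicity.}
By induction, $\Omega_q\subset\bar\Omega\cup\{x_2>\frac14\}$ for all $q$, and $v=\bar v$ outside this set. In particular $v=\bar v$ on $X^{-1}(V)$. Fix $t\in[0,T]$. Since $0<(t+1)/\tau<1$, formula \eqref{eq:exact} says that
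\[
v(t,x)=f(x_1)\eone,\qquad f:=\mu\,\one_{\{|x_1|<\mu(t+1)\}},
\]
whenever $0<x_2<\mu\tau$ and $\big||x_1|-\mu(t+1)\big|>3x_2$. For $r<\mu\tau$, the part of $\{0<x_2<r\}$ where this condition fails consists of two wedges of total area at most $6r^2$. Lemma \ref{lem:hel} now shows that $u(t)$ has the generalized helicity
\[
H(u(t))=-\int_\T fg\,dx_1=\frac1\mu\int_0^{\mu(t+1)}h'(x_1/\mu-1)\,dx_1=h(t).\qedhere
\]
\end{proof}

\section{Piecewise constant building blocks}

In this section and the next, $C$ denotes an absolute constant. We work in $\R^3$ with coordinates $z=(t,x_1,x_2)$, and set
\[
D=\{(t,x_1):|t-1|+|x_1|<1\},\qquad
V=\big\{0<x_2<1,\ \big||t-1|+|x_1|-1\big|>3x_2\big\}.
\]
Consider the vectors
\[
\zeta_1=(1,1,0),\quad\zeta_2=(1,-1,0),\quad\zeta_3=(0,0,1),\quad\zeta_4=(1,0,1),\quad\zeta_5=(1,2,1).
\]
Any three of them are linearly independent, and no two of them span the plane $t=0$. Let $K=\sum_{j}[0,1]\zeta_j$, a convex body in $\{x_2\ge0\}$, and let $\Lambda=\Z\zeta_1+\Z\zeta_2+\Z\zeta_3$. We write $n_2$ for the $x_2$-coordinate of $n\in\Lambda$.

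\begin{proposition}[\bf A box spline]\label{prop:spline}
The function
\begin{equation}\label{eq:B}
B(z)=\int_0^1\!\!\int_0^1\one_{D\times(0,1)}(z-s\zeta_4-s'\zeta_5)\,ds\,ds'
\end{equation}
is supported in $K$ and has the following properties.
\begin{enumerate}[(1)]
\item Its distributional second derivatives are bounded, and are locally constant off a compact set $F\subset K$ with
\begin{equation}\label{eq:F}
|F^r(t)|\le Cr\qquad\text{for all }t\in\R\text{ and }0<r\le2 .
\end{equation}
\item The sum $\sum_{n\in\Lambda}(-1)^{n_2}B(z-n)$ is a function $\Phi(x_2)$ of $x_2$ alone, and $|\Phi''|=4$ almost everywhere.
\item On $V$ we have $B=\frac12x_2^2\,\one_D(t,x_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu_j$ be the uniform probability measure on the segment $[0,1]\zeta_j$. The convolution of three different $\nu_j$ is the normalized indicator function of the parallelepiped spanned by the three vectors. In particular $\one_{D\times(0,1)}=2\nu_1*\nu_2*\nu_3$. So $B=2\nu_1*\dots*\nu_5$, which is supported in $K$.

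Since $\pa_{\zeta_j}\nu_j$ is the difference of the Dirac masses at $0$ and $\zeta_j$, the derivative $\pa_{\zeta_i}\pa_{\zeta_j}B$ with $i\ne j$ is a linear combination of the indicator functions of four parallelepipeds in $K$. Every second derivative is a combination of these ones: expand the first direction in the $\zeta_i$, and then, for each $i$, expand the second direction in the $\zeta_j$ with $j\ne i$. Let $F$ be the union of the faces of all these parallelepipeds. Each face lies in a plane which is not parallel to $t=0$. The $r$-neighborhood of such a plane meets every time slice in a strip of width at most $Cr$. As $F$ is bounded, this proves (1).

The translates of $D$ by $\Z\zeta_1+\Z\zeta_2$ tile the plane. The corresponding translates of $B$ therefore add up to $b(x_2)$, where $b=\one_{(0,1)}*\one_{(0,1)}*\one_{(0,1)}$. We have $b''=\one_{(0,1)}-2\cdot\one_{(1,2)}+\one_{(2,3)}$. Hence $\Phi=\sum_{k\in\Z}(-1)^kb(\cdot-k)$ satisfies $\Phi''=4(-1)^k$ on $(k,k+1)$, which is (2).

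If $0<x_2<1$, then \eqref{eq:B} is the integral of $\one_D(t-s-s',x_1-2s')$ over the triangle $\{s,s'>0,\ s+s'<x_2\}$, whose area is $x_2^2/2$. These shifts change $|t-1|+|x_1|$ by at most $3x_2$. For $z\in V$ the integrand thus equals $\one_D(t,x_1)$, which gives (3).
\end{proof}

The standard block is the pair
\begin{equation}\label{eq:WZ}
W=\begin{pmatrix}\pa_2^2B\\-\pa_1\pa_2B\end{pmatrix},\qquad
Z=\begin{pmatrix}0&-\pa_t\pa_2B\\-\pa_t\pa_2B&2\pa_t\pa_1B\end{pmatrix}.
\end{equation}
Direct differentiation gives $\dv W=0$ and $\pa_tW+\dv Z=0$.

\begin{corollary}[\bf A moving shear as a sum of blocks]\label{cor:blocks}
Let $A\ge2$, $\ell>0$, and $a,c\in\R^2$ with $0<|a|\le2A$ and $|c|\le A$. For $n\in\Lambda$ there are compact sets $F_n\subset K_n\subset\R^3$, vector fields $w_n$, and symmetric matrix fields $\sigma_n$ with the following properties.
\begin{enumerate}[(1)]
\item The pair $(w_n,\ \sigma_n+c\otimes w_n+w_n\otimes c)$ solves \eqref{eq:relaxed}, and $\int w_n(t,x)\,dx=0$ for all $t$.
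\item The fields $w_n,\sigma_n$ are bounded by $CA$, vanish off $K_n$, and are locally constant off $F_n$.
\item Almost everywhere, $\sum_nw_n\in\{a,-a\}$ and $\sum_n\sigma_n=0$.
\item Each $K_n$ is convex, with volume $\ell^3|K|$, duration at most $C\ell$, and diameter at most $C_1A\ell$, where $C_1\ge1$ is absolute. No point lies in more than $C$ of the sets $K_n$.
\item We have $|F_n^r(t)|\le CA\ell r$ for all $t$ and all $0<r\le\ell/A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $O$ be the rotation with $a=|a|O\eone$. Put $\Psi(t,x)=\ell\,(t,Ox+tc)$ and $\Psi_n=\Psi(\cdot+n)$. Define $K_n=\Psi_n(K)$, $F_n=\Psi_n(F)$, and
\[
(w_n,\sigma_n)=\tfrac14(-1)^{n_2}|a|\,\big(OW,\ OZO^\top\big)\circ\Psi_n^{-1}.
\]
The chain rule gives $\dv w_n=0$ and $(\pa_t+c\cdot\nabla)w_n+\dv\sigma_n=0$. Also $\dv(c\otimes w_n+w_n\otimes c)=c\cdot\nabla w_n$. The components of $W$ are spatial derivatives of a compactly supported function, so they have mean zero. This proves (1).

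Items (2) and (3) follow from Proposition \ref{prop:spline}(1) and (2), because replacing $B$ by $\Phi(x_2)$ in \eqref{eq:WZ} gives $(\Phi''\eone,0)$. Item (4) holds because $\det\Psi=\ell^3$, $\Lip\Psi\le2A\ell$, and the lattice translates of $K$ have bounded overlap.

Finally, $\Lip\Psi^{-1}\le2A/\ell$, so $F_n^r\subset\Psi_n(F^{2Ar/\ell})$. The map $\Psi_n$ sends time slices to time slices and multiplies areas by $\ell^2$. Thus (5) follows from \eqref{eq:F}.
\end{proof}

We call $K_n$ a \emph{block} and $F_n$ its \emph{faces}.

\section{New velocity increment}

The next proposition is the core of the proof. Its main point is that the new bounds on the amplitude and on $\cN$ do not depend on $\ell$.

\begin{proposition}[\bf Pushing the error to the walls]\label{prop:step}
There is an absolute constant $C_0\ge1$ with the following property. Let $(v,S,\Gamma)$ be a cellular subsolution with bounds $(A,N,L)$ and error set $\Omega$, and let $0<\ell\le L$. Then there is a cellular subsolution $(v',S',\Gamma')$ with bounds
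\[
(C_0A,\ C_0A^2N,\ C_0A\ell)
\]
and error set $\Omega'\subset\Omega$, such that $(v',S')=(v,S)$ outside $\Omega$. Moreover, $w=v'-v$ and $d=\cE(v',S')-\cE(v,S)$ satisfy
\begin{gather}
\|w(\cdot+z)-w\|_1\le C_0A^2NL\ell^{-1}|z|\qquad\text{for all }z\in\R^3,\label{eq:w}\\
\sup|d|\le C_0A^3N\ell,\qquad\Lip d\le C_0A^4N .\label{eq:d}
\end{gather}
\end{proposition}

\begin{proof}
\texttt{Step 1: Construction.}
On an error cell $P$ we have $v=c$ and $R=\pres\,\Id+a\otimes a$, where $c,\pres,a$ are constant, $|c|\le A$, and $0<|a|\le2A$; see \eqref{eq:rankone} and \eqref{eq:basic}. Apply Corollary \ref{cor:blocks} with these $a,c$ and with the given $\ell$, and \emph{select} the blocks contained in $P$. Do this for every error cell.

Distinct cells are disjoint, so no point lies in more than $C$ selected blocks. These blocks have equal volumes and bounded diameters, so they form a locally finite family. Let $w$ and $\sigma$ be the sums of the fields $w_n$ and $\sigma_n$ over all selected blocks, and set
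\[
v'=v+w,\qquad S'=S+\sigma+v\otimes w+w\otimes v .
\]
On each selected block, $v$ equals the constant $c$ used to build that block. So $(v',S')$ solves \eqref{eq:relaxed} by Corollary \ref{cor:blocks}(1). It agrees with $(v,S)$ outside $\Omega$. Since $|w|+|\sigma|\le CA$, we have $|v'|\le CA$ and $|S'|\le CA^2$. The new Reynolds stress is
\begin{equation}\label{eq:newR}
R'=R-w\otimes w+\sigma,
\end{equation}
and we write $\rho'=\rho(v',S')$.

\medskip\noindent\texttt{Step 2: Counting faces.}
Let $\lambda\ge\ell$, and consider any family of selected blocks contained in $\Gamma^\lambda$. The union $J$ of their faces is closed, and we claim that
\begin{equation}\label{eq:count}
\cN(J)\le CAN\lambda/\ell .
\end{equation}
If $r\ge\ell/A$, we use $J^r\subset\Gamma^{\lambda+r}$ to get $|J^r(t)|\le N(\lambda+r)\le2AN\lambda r/\ell$.

If $r<\ell/A$, the blocks that contribute to $J^r(t)$ lie in the part of $\Gamma^\lambda$ between the times $t-C\ell$ and $t+C\ell$. That set has volume at most $CN\lambda\ell$. By bounded overlap, it contains at most $CN\lambda/\ell^2$ selected blocks. Each contributes at most $CA\ell r$ to $|J^r(t)|$, by Corollary \ref{cor:blocks}(5). This proves \eqref{eq:count}.

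All selected blocks lie in $\Omega\subset\Gamma^L$, and $w,\sigma$ are locally constant off their faces. By \eqref{eq:count} with $\lambda=L$, the fields $w,\sigma,v',S'$ are step functions, and Lemma \ref{lem:trans} gives \eqref{eq:w}.

\medskip\noindent\texttt{Step 3: The new error.}
Let $L'=C_1A\ell$, the bound on the diameter of a block. Let $P$ be an error cell. Any block built for $P$ which meets $P\setminus\Gamma^{L'}$ is connected and misses $\Gamma$. It therefore lies in $P$ and was selected. By Corollary \ref{cor:blocks}(3), we have $w=\pm a$ and $\sigma=0$ on $P\setminus\Gamma^{L'}$, so \eqref{eq:newR} gives $R'=\pres\,\Id$ there. Outside $\Omega$ nothing was added and $\rho=0$. Altogether,
\begin{equation}\label{eq:interior}
\rho'=0\quad\text{and}\quad|w|^2=\rho\qquad\text{outside }\Gamma^{L'}.
\end{equation}

Let $\Gamma'$ be the union of $\Gamma$ and the faces of those selected blocks which meet $\Gamma^{L'}$. These blocks lie in $\Gamma^{2L'}$. By \eqref{eq:count} with $\lambda=2L'$, we have $\cN(\Gamma')\le CA^2N$. A point $z\notin\Gamma'$ falls under one of three cases.
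\begin{enumerate}[(a)]
\item If $z\notin\Gamma^{L'}$, then \eqref{eq:interior} holds near $z$.
\item If $z\notin\Omega$, then $z$ lies in a component of the complement of $\Gamma$ that was not altered. So $w=0$ and $\rho=\rho'=0$ near $z$.
\item If $z\in\Omega\cap\Gamma^{L'}$, then $z$ lies on no face of any selected block, by the definition of $\Gamma'$. So $v,S,w,\sigma$ are all constant near $z$.
\end{enumerate}
This verifies Definition \ref{def:cell}(iii) for $(v',S',\Gamma')$. It also shows that $\Omega'\subset\Omega\cap\Gamma^{L'}\subset(\Gamma')^{L'}$, which is (iv).

\medskip\noindent\texttt{Step 4: The change of energy.}
On each selected block, $v$ is constant and $w_n$ has spatial mean zero. Hence $\int v\cdot w\,dx=0$ at all times, and
\[
d(t)=\frac12\int_{\T^2}\big(|w|^2+\rho'-\rho\big)(t,x)\,dx .
\]
The integrand is bounded by $CA^2$ and vanishes outside $\Gamma^{L'}$ by \eqref{eq:interior}. Thus $|d|\le CA^2NL'$. By (a)--(c), the integrand is also locally constant off $\Gamma'$. Lemma \ref{lem:trans} then gives $\Lip d\le CA^2\cN(\Gamma')\le CA^4N$. This proves \eqref{eq:d}.
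\end{proof}

\section{The energy increment and the helicity}

\subsection{Energy increment}\label{ss:energy}
We adjust the energy by placing a constant stress in an unused strip of variable height. The next stage of the iteration converts this stress into a shear flow.

\begin{lemma}[\bf Adding energy]\label{lem:energy}
Let $(v,S,\Gamma)$ be a cellular subsolution with bounds $(A,N,L)$ and error set $\Omega$, and suppose that $(v,S)$ vanishes outside $\{0\le x_2\le y\}$ for some $y>0$. Let $\gamma:\R\to(0,L]$ be Lipschitz, with $y+\sup\gamma<\frac12$, and put $U=\{y<x_2<y+\gamma(t)\}$. Then
\[
\big(v,\ S+2\cdot\one_U\,\eone\otimes\eone,\ \Gamma\cup\pa U\big)
\]
is a cellular subsolution with bounds $(A,\ N+4+2\Lip\gamma,\ L)$. Its error set lies in $\Omega\cup U$, and its energy is $\cE(v,S)+\gamma$.
\end{lemma}

\begin{proof}
The added stress is divergence free because $\one_U$ does not depend on $x_1$. On $U$ the new pair equals the constant $(0,2\eone\otimes\eone)$, for which $\rho=2$. Outside $U$ nothing has changed. Also $U\subset(\pa U)^L$ and $|U(t)|=\gamma(t)$. Finally, the $r$-neighborhoods of the two components of $\pa U$ have slices of area at most $2r$ and $2(1+\Lip\gamma)r$.
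\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Apply Proposition \ref{prop:step} to $(v_q,S_q,\Gamma_q)$ with $\ell=\ell_q$. The resulting pair still vanishes outside $\{0\le x_2\le y_q\}$, since $\Omega_q$ lies in this set. By the choice of $\ell_q$, we have $C_0A_q\ell_q\le L_{q+1}$, and the new energy is $E-\delta_q+d$ with $|d|\le\delta_q/4$. As $\delta_{q+1}\le\delta_q/2$, the function
\[
\gamma=\delta_q-\delta_{q+1}-d
\]
satisfies $0<\gamma\le2\delta_q=L_{q+1}$ and $\Lip\gamma\le C_0A_q^4N_q$.

Now apply Lemma \ref{lem:energy} with this $\gamma$ and $y=y_q$, so that $U\subset U_q$. Call the result $(v_{q+1},S_{q+1},\Gamma_{q+1})$. Then (H3) holds by the choice of $\gamma$, and (H2) holds because $y_q+2\delta_q\le y_{q+1}$. Assumption (H1) holds because
\[
C_0A_q^2N_q+4+2C_0A_q^4N_q\le N_{q+1}.
\]
Both the changes to the pair and the new error set are confined to $\Omega_q\cup U_q$. The second operation does not alter the velocity, so \eqref{eq:wq} is \eqref{eq:w}.
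\end{proof}

\subsection{Helicity of a flat vortex sheet}
The last lemma concerns a single time and does not use the Euler equations. For a field independent of $x_3$, the helicity is bilinear in the horizontal and vertical parts. This is why the rough field $v$ is never paired with itself.

\begin{lemma}[\bf Helicity from traces]\label{lem:hel}
Let $g\in C^\infty(\T)$, $0<\eta<\frac14$, and $\theta=g(x_1)\one_{(-\eta,0)}(x_2)$. Let $v\in L^4(\T^2;\R^2)$ vanish for $-\frac12<x_2<0$. Suppose that for some $f\in L^\infty(\T)$,
\begin{equation}\label{eq:wedge}
\big|\{x:\ 0<x_2<r,\ v(x)\ne f(x_1)\eone\}\big|=O(r^2)\qquad\text{as }r\to0 .
\end{equation}
Then $u=(v,\theta)$, viewed as a field on $\T^3$, has generalized helicity $h_0:=-\int_\T fg\,dx_1$.
\end{lemma}

\begin{proof}
We show that for every complex-valued Schwartz function $\varphi$ on $\R^3$,
\begin{equation}\label{eq:rate}
H(\varphi_\epsilon*u,u)=h_0\int_{\R^3}\varphi+O(\epsilon^{1/2}).
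\end{equation}
This contains Definition \ref{def:hel}(i), and we deduce (ii) from it in \texttt{Step 3}. Constants may now depend on $u$, $f$, and $\varphi$, but not on $\epsilon$ or $r$.

\medskip\noindent\texttt{Step 1: A correlation formula.}
We have $\curl u=(\omega,\ \pa_1v_2-\pa_2v_1)$, where $\omega=(\pa_2\theta,-\pa_1\theta)$ is a finite measure on $\T^2$. By Fubini's theorem,
\[
\kappa(\xi):=\int_{\T^2}v(x+\xi)\cdot d\omega(x)
\]
is defined for almost every $\xi\in\R^2$, and is periodic and locally integrable. On fields independent of $x_3$, convolution with $\varphi_\epsilon$ is planar convolution with $\psi_\epsilon=\epsilon^{-2}\psi(\cdot/\epsilon)$, where $\psi=\int\varphi\,dx_3$. Integrating by parts in the term coming from the third component, we find
\[
H(\varphi_\epsilon*u,u)=\int(\psi_\epsilon*v)\cdot d\omega+\int v\cdot(\psi_\epsilon*\omega)\,dx
=\int_{\R^2}\psi_\epsilon(\xi)\big(\kappa(-\xi)+\kappa(\xi)\big)\,d\xi .
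\]
With $G(\xi)=\kappa(\xi)-h_0\one_{\{\xi_2>0\}}$, this becomes
\begin{equation}\label{eq:corr}
H(\varphi_\epsilon*u,u)-h_0\int_{\R^3}\varphi=\int_{\R^2}\psi_\epsilon(\xi)\big(G(-\xi)+G(\xi)\big)\,d\xi .
\end{equation}

\medskip\noindent\texttt{Step 2: Proof of \eqref{eq:rate}.}
Let $\tilde v=v-f(x_1)\one_{\{x_2>0\}}\eone$ on $Q$, and let $0<r<\eta$. By \eqref{eq:wedge} and H\"older's inequality,
\begin{equation}\label{eq:tilde}
\int_{\{|x_2|<r\}}|\tilde v|\,dx\le Cr^{3/2}.
\end{equation}
Writing out $\omega$, we have
\begin{align*}
\kappa(\xi)={}&\int_\T g(x_1-\xi_1)\,v_1(x_1,\xi_2-\eta)\,dx_1-\int_\T g(x_1-\xi_1)\,v_1(x_1,\xi_2)\,dx_1\\
&-\int_{\{-\eta<x_2<0\}}g'(x_1)\,v_2(x+\xi)\,dx .
\end{align*}
Suppose that $|\xi|<r$. The first integral vanishes because $-\frac12<\xi_2-\eta<0$. The third is $O(r^{3/2})$ by \eqref{eq:tilde}, because $v_2=\tilde v_2$ vanishes for $x_2<0$. In the second, substitute $v_1=f\one_{\{x_2>0\}}+\tilde v_1$ and use that $g$ is Lipschitz. This gives
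\[
|G(\xi)|\le Cr+C\int_\T|\tilde v(x_1,\xi_2)|\,dx_1 .
\]
Integrating in $\xi$ and using \eqref{eq:tilde} again, we obtain
\[
\int_{\{|\xi|<r\}}|G|\,d\xi\le Cr^{5/2}.
\]
The same bound holds for $r\ge\eta$, since the left side is then at most $Cr^2$ by the periodicity of $\kappa$. As $|\psi(\xi)|\le C(1+|\xi|)^{-3}$, a decomposition into dyadic annuli bounds the right side of \eqref{eq:corr} by
\[
C\sum_{j\ge0}\epsilon^{-2}\,2^{-3j}\,(2^j\epsilon)^{5/2}\le C\epsilon^{1/2}.
\]

\medskip\noindent\texttt{Step 3: Summability over shells.}
Let $\chi$ be as in Definition \ref{def:hel}(ii), and put $\phi=\chi-\chi(2\,\cdot)$. This function is smooth and supported in an annulus, so there is $M$ such that $H(\bp_mu,\bp_{m'}u)=0$ for $|m-m'|>M$. In particular, only finitely many terms with $m=0$ or $m'=0$ are nonzero.

Let $m,m'\ge1$ and $j=m-m'\in[-M,M]$. Then $H(\bp_mu,\bp_{m'}u)=H(\bp_{m'}^\top\bp_mu,u)$, and the operator $\bp_{m'}^\top\bp_m$ has symbol $\phi_j(2^{-m}k)$, where $\phi_j(k)=\phi(k)\phi(-2^jk)$. It is therefore convolution with $\varphi_{2^{-m}}$, where $\varphi$ is the inverse Fourier transform of $\phi_j$. This is one of finitely many Schwartz functions, and its integral is $\phi_j(0)=0$. By \eqref{eq:rate},
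\[
|H(\bp_mu,\bp_{m'}u)|\le C2^{-m/2},
\]
which is summable over $|m-m'|\le M$.
\end{proof}

\end{document}
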